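# Plateau's problem in locally non-compact spaces via finite cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wenger's theorem that Plateau's problem for integral currents, with possibly non-compact boundary, is solvable in every Banach space that is 1-complemented in a dual space, in every Hadamard space and in every injective metric space. The main step is an elementary slicing lemma: up to an error $\varepsilon$, an integral current is controlled by a finite set whose size depends only on $\varepsilon$, the dimension, the mass and the boundary mass. This lemma replaces the thick–thin decomposition and the Gromov-type compactness theorem behind the known proof. It also gives Wenger's weak\* compactness theorem.

## 1. Introduction

For a complete metric space $X$, let $\mathbf M_k(X)$ and $\mathbf I_k(X)$ denote the $k$-dimensional currents of finite mass and the integral currents of Ambrosio and Kirchheim [AK]. Put $\mathbf N(T)=\mathbf M(T)+\mathbf M(\partial T)$, or $\mathbf N(T)=\mathbf M(T)$ if $k=0$. A sequence $(T_n)$ is *bounded* if $\sup_n\mathbf N(T_n)<\infty$. A *cycle* is an $S\in\mathbf I_m(X)$ with $\partial S=0$, or with $S(1)=0$ if $m=0$. A *filling* of $S$ is a $T\in \mathbf I_{m+1}(X)$ with $\partial T=S$.

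Let $\omega$ be a non-principal ultrafilter on $\mathbb N$. The *ultra-completion* $X_\omega$ consists of the bounded sequences in $X$, with distance $\lim_\omega d(x_n,y_n)$ and with sequences at distance zero identified. It contains $X$ as the constant sequences.

**Theorem A.** *Let $X$ be a complete metric space that admits a 1-Lipschitz retraction $P:X_\omega\to X$ for some $\omega$. Let $m\ge0$ and $S\in\mathbf M_m(X)$.*

1. *If $S$ has a filling, then it has a filling of least mass.*
2. *The functional $T\mapsto\mathbf M(T)+\mathbf M(\partial T-S)$ attains its minimum on $\mathbf I_{m+1}(X)$.*

**Theorem B.** *Let $X$ be a Banach space that is 1-complemented in a dual Banach space, a Hadamard space, or an injective metric space. Then Theorem A applies to $X$, and every cycle $S\in\mathbf I_m(X)$, $m\geq 0$, has a filling of least mass.*

**Theorem C.** *Let $X$ be a Banach space with a vector space topology $\mathcal W$ for which closed balls are sequentially compact and the norm is sequentially lower semicontinuous. Let $(T_n)$ be a bounded sequence in $\mathbf I_k(X)$, $k\ge0$, with*
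$$\lim_{r\to\infty}\ \sup_n\|T_n\|(X\setminus B(0,r))=0 .$$
*Then there is $T\in\mathbf I_k(X)$ such that, along a subsequence, $T_n(f,\pi)\to T(f,\pi)$ for all $\mathcal W$-continuous Lipschitz functions $f,\pi_1,\dots,\pi_k$ with $f$ bounded.*

Theorem C covers the weak\* topology of reflexive spaces and of duals of separable spaces.

### Previous results

For compactly supported boundaries, Plateau's problem was solved in [AK] in duals of separable spaces that satisfy an isoperimetric inequality. It was solved in [W05] in all dual spaces and, by an argument of Lang, in Hadamard spaces. Ambrosio and Schmidt [AS] treated non-compact boundaries in separable dual spaces.

Theorems A–C are due to Wenger [W14]. Theorem B comprises his main result, Theorem 1.1, together with his Theorem 1.3. Theorem A is his Theorem 3.3, and Theorem C comprises his Theorems 1.2 and 3.5.

To my knowledge, his is the only proof in this generality, and it remains the standard reference (see, for example, [BD]). It uses a variant of the compactness theorems of [W11] and [LW], and so rests on:

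- the isoperimetric inequality in $\ell^\infty(X)$ [W05];
- the thick–thin decomposition of integral currents [W11], iterated and applied on annuli [LW];
- an extension of Gromov's embedding theorem, followed by reassembling the limits of the pieces [W11, LW];
- for Theorem C, the equivalence of weak and flat convergence [W07].

### What is new

The contribution is the proof, which uses none of the results in this list. We quote only the foundational facts stated in Section 2, which the earlier proof also needs.

The new ingredient is Lemma 1. The earlier proof cuts a current into pieces whose mass measures have controlled growth. We leave the current intact and control only its values on test functions. For this, one slicing step per dimension is enough.

Theorem A is proved without any isoperimetric inequality. In Theorem B one must also show that a cycle with unbounded support has some filling. For this, [W14] quotes the isoperimetric inequality. Here that inequality is a short consequence of Theorem A.

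### Borrowed ideas

The use of ultralimits and of the retraction $P$ comes from [W05, W14]. Lemma 1 combines three known devices:

- the bounded variation of slices ([AK, §7], after Jerrard and Soner);
- averaging over translates of a grid, as in [FF];
- an energy-increment argument, as in regularity lemmas [FK].

Step 1 of Lemma 2 adapts the classical fact that uniform measures on a complete metric space are Radon (see [P]). Section 6 uses the standard lower density argument for minimizers (see [AK, §10]). Variational proofs of isoperimetric inequalities appear in [G] and [AK, Appendix B].

## 2. Standard facts

A $k$-current is a multilinear functional $T(f,\pi)=T(f,\pi_1,\dots,\pi_k)$ on $\mathrm{Lip}_b(X)\times\mathrm{Lip}(X)^k$ with three properties.

- *Continuity:* it is continuous under pointwise convergence of the $\pi_i$ with bounded Lipschitz constants.
- *Locality:* it vanishes if some $\pi_i$ is constant on a neighbourhood of $\{f\neq0\}$.
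- *Finite mass:* $|T(f,\pi)|\le\prod_i\mathrm{Lip}(\pi_i)\int|f|\,d\mu$ for some finite Borel measure $\mu$.

The least such $\mu$ is $\|T\|$, and $\mathbf M(T)=\|T\|(X)$. The boundary is $\partial T(f,\tau)=T(1,f,\tau)$, and $T$ is *normal* if $\partial T$ has finite mass. In dimension $0$, all references to $\partial T$ are to be omitted. Weak convergence means pointwise convergence of functionals. As in [AK, W14], we work under the convention that $\operatorname{spt}T$ is separable and carries $\|T\|$.

**(F1) Calculus** [AK, §§2–4]. Mass is weakly lower semicontinuous, and normal currents form a Banach space under $\mathbf N$. Push-forward by an $L$-Lipschitz map commutes with $\partial$, preserves integrality, and multiplies mass by at most $L^k$. Currents on a closed set $Y\subset X$ are the same as currents on $X$ supported in $Y$, with the same mass and the same notion of integrality.

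Currents are alternating in $\pi$. Moreover, let $g$ be Lipschitz, and let $f,\chi$ be Lipschitz with bounded support and with $\chi=1$ near $\operatorname{spt}f$. Then locality and the product rule give
$$T(f,g,\tau)=\partial T(fg,\tau)-T(\chi g,f,\tau).\tag{1}$$

**(F2) Slicing** [AK, Theorems 5.6 and 5.7]. Let $T\in\mathbf I_k(X)$ with $k\ge1$, and let $p:X\to\mathbb R$ be 1-Lipschitz. For almost every $t$, the current $T\llcorner\{p\le t\}$ and the slice
$$T_t=\partial(T\llcorner\{p\le t\})-(\partial T)\llcorner\{p\le t\}$$
are integral, and $\mathbf M(T_t)\le\frac{d}{dt}\|T\|(\{p\le t\})$. Furthermore,
$$\int_{\mathbb R}\mathbf N(T_t)\,dt\le\mathbf N(T),\qquad T(f,p,\tau)=\int_{\mathbb R}T_t(f,\tau)\,dt .$$

**(F3) Closure and boundary rectifiability** [AK, Theorems 8.5 and 8.6]. If a bounded sequence of integral currents converges weakly to a normal current, then the limit is integral. The boundary of an integral current is integral.

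**(F4) Cones** ([AK, §10], [W05, §2]; used only in Section 6). In a Banach or Hadamard space, let $Z\in\mathbf I_m(X)$, $m\ge1$, be a cycle supported in a ball of radius $r$. The cone over $Z$ is a filling of mass at most $2(m+1)r\,\mathbf M(Z)$.

## 3. Finite cores

For a finite set $F\subset X$ put $u_F=\min\{1,\operatorname{dist}(\cdot,F)\}$, with $u_\emptyset=1$. A 1-Lipschitz function $f$ satisfies $|f|\le u_F$ exactly when $|f|\le1$ and $f$ vanishes on $F$.

**Definition.** A finite set $F$ is an *$\varepsilon$-core* of $T\in\mathbf M_k(X)$ if $|T(f,\pi)|\le\varepsilon$ whenever $f,\pi_1,\dots,\pi_k$ are 1-Lipschitz and $|f|\le u_F$.

Finite supersets of $\varepsilon$-cores are $\varepsilon$-cores. If $F$ is an $\varepsilon$-core of $T$ and $\varphi$ is 1-Lipschitz, then $\varphi(F)$ is an $\varepsilon$-core of $\varphi_\#T$. Also, for bounded $L$-Lipschitz $f$ and 1-Lipschitz $\pi_i$,
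$$|T(f,\pi)|\le L\varepsilon+\int(|f|-Lu_F)^+\,d\|T\| .\tag{2}$$
Indeed, the truncation $g=\max\{-Lu_F,\min\{f,Lu_F\}\}$ is $L$-Lipschitz, with $|g|\le Lu_F$ and $|f-g|=(|f|-Lu_F)^+$.

**Lemma 1.** *For $k\ge0$ and $C,\varepsilon>0$ there is a number $K(k,C,\varepsilon)$ such that every $T\in\mathbf I_k(X)$ with $\mathbf N(T)\le C$, in any complete metric space $X$, has an $\varepsilon$-core of at most $K(k,C,\varepsilon)$ points.*

*Proof.* If $k=0$, take $\operatorname{spt}T$, which has at most $C$ points. Let $k\ge1$ and argue by induction. Put $h=\varepsilon/(3C)$ and $K=K(k-1,C/h,C)$.

*Choice of the core.* Start with $F=\emptyset$, so that $\int u_F\,d\|T\|\le C$. As long as this integral can be lowered by more than $hC$ by adding at most $K$ points to $F$, add them. The process stops after at most $1/h$ steps. Then $\#F\le K/h$, and
$$\int(u_F-u_{F\cup G})\,d\|T\|\le hC\qquad\text{whenever }\#G\le K.\tag{3}$$
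We show that $F$ is an $\varepsilon$-core. Let $f$, $p$ and $\tau_1,\dots,\tau_{k-1}$ be 1-Lipschitz, with $|f|\le u_F$.

*A Riemann sum of slices.* Let $T_t$ be the slices of $T$ by $p$. By (F2), $\int_0^h\sum_{j\in\mathbb Z}\mathbf N(T_{a+jh})\,da\le C$. So for some $a$, all the slices $T_{a+jh}$ are integral and $\sum_j\mathbf N(T_{a+jh})\le C/h$. By (F1) and (F3),
$$R=\sum_{j\in\mathbb Z}T_{a+jh}\in\mathbf I_{k-1}(X),\qquad \mathbf N(R)\le C/h .$$
Let $g$ be 1-Lipschitz with $|g|\le1$. For $s=a+jh$ and almost every $t\in(s,s+h]$, the definition of slices gives
$$|T_t(g,\tau)-T_s(g,\tau)|\le(\|T\|+\|\partial T\|)(\{s<p\le s+h\}).$$
Integrating in $t$ and summing over $j$, we obtain
$$|T(g,p,\tau)-hR(g,\tau)|\le hC.\tag{4}$$

*Conclusion.* By induction, $R$ has a $C$-core $G$ with $\#G\le K$. Let $g$ be the truncation of $f$ between $-u_{F\cup G}$ and $u_{F\cup G}$. Then $g$ is 1-Lipschitz, $|R(g,\tau)|\le C$, and $|f-g|\le u_F-u_{F\cup G}$. By (3) and (4),
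$$|T(f,p,\tau)|\le|T(f-g,p,\tau)|+|T(g,p,\tau)-hR(g,\tau)|+h|R(g,\tau)|\le3hC=\varepsilon.\qquad\square$$

A *frame* for a sequence $(T_n)$ in $\mathbf I_k(X)$ is an array of points $(x_n^i)_{i,n\in\mathbb N}$ in $X$ with the following property:

> For each $\varepsilon>0$ there is $l$ such that, for all $n$, the set $\{x_n^1,\dots,x_n^l\}$ is an $\varepsilon$-core of both $T_n$ and $\partial T_n$.

For fixed $i$, the sequence $(x_n^i)_n$ is called a *track*.

Every bounded sequence has a frame. To build one, list the $1/j$-cores of $T_n$ and $\partial T_n$ given by Lemma 1 for $j=1,2,\dots$, padding each to a size independent of $n$. A frame remains a frame if we insert countably many further tracks, pass to a subsequence in $n$, or push everything forward by 1-Lipschitz maps $\varphi_n$.

## 4. Passing to the limit

We first show that convergence of the tracks gives convergence of the currents. We then force the tracks to converge.

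**Lemma 2.** *Let $E$ be a complete metric space. Let $(R_n)$ be a bounded sequence in $\mathbf I_k(E)$ with a frame $(y_n^i)$ such that $y_n^i\to z^i$ for every $i$. Then a subsequence converges weakly to an integral current supported in $\Sigma=\overline{\{z^i:i\in\mathbb N\}}$.*

*Proof.* For a non-principal ultrafilter $\omega$ put $R(f,\pi)=\lim_\omega R_n(f,\pi)$. This functional is multilinear, alternating and local, and it satisfies (1), because these properties pass to pointwise limits.

*Step 1: finite mass.* Identify bounded continuous functions on $E$ with continuous functions on the Stone–Čech compactification $\beta E$. By the Riesz theorem there is a finite Borel measure $\mu$ on $\beta E$ such that, for all such functions $f$,
$$\int f\,d\mu=\lim\nolimits_\omega\int f\,d(\|R_n\|+\|\partial R_n\|).$$
Define the Borel function $u=\inf_i u_{\{z^i\}}$ on $\beta E$.

We claim that $\{u=0\}=\Sigma$. Clearly $u$ vanishes on $\Sigma$. If $u(\xi)=0$, then a net in $E$ converging to $\xi$ lies eventually in arbitrarily small balls centred in $\Sigma$. The net is therefore Cauchy and converges to a point of $\Sigma$, which must be $\xi$.

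Given $\varepsilon$, choose $l$ as in the definition of a frame and put $F_n=\{y_n^1,\dots,y_n^l\}$. The functions $u_{F_n}$ converge uniformly to $u_{\{z^1,\dots,z^l\}}\ge u$. So for $L\ge\mathrm{Lip}(f)$ and 1-Lipschitz $\pi_i$, inequality (2) gives
$$|R(f,\pi)|\le L\varepsilon+\int_{\beta E}(|f|-Lu)^+\,d\mu .$$
Let $\varepsilon\to0$ and then $L\to\infty$. The same argument applies to $\partial R$. We obtain, for 1-Lipschitz $\pi_i$ and $\tau_i$,
$$|R(f,\pi)|\le\int_\Sigma|f|\,d\mu,\qquad|\partial R(f,\tau)|\le\int_\Sigma|f|\,d\mu.\tag{5}$$

*Step 2: continuity.* We claim that $R(f,\pi^j)\to R(f,\pi)$ whenever the $\pi^j$ are equi-Lipschitz and converge to $\pi$ pointwise on $\Sigma$. By multilinearity and alternation, it suffices to show that $R(f,g_j,\tau^j)\to0$ when $g_j,\tau^j$ are equi-Lipschitz and $g_j\to0$ on $\Sigma$. By (5) we may assume that $f$ has bounded support. Then (1) gives
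$$R(f,g_j,\tau^j)=\partial R(fg_j,\tau^j)-R(\chi g_j,f,\tau^j).$$
Both terms tend to $0$ by (5) and dominated convergence. Thus $R$ is a normal current supported in $\Sigma$.

*Step 3: a convergent subsequence.* Let $D$ be the countable set of bounded Lipschitz functions
$$\min\{q_0,\ q_1+L\,d(\cdot,z^1),\ \dots,\ q_l+L\,d(\cdot,z^l)\},\qquad q_i\in\mathbb Q,\quad L,l\in\mathbb N .$$
On $\Sigma$, every Lipschitz function is the pointwise limit of an equi-Lipschitz sequence in $D$. The sequence can be taken uniformly bounded if the function is bounded. By (5) and Step 2, $R$ is therefore determined by its values on $D^{k+1}$.

Now pass to a subsequence along which $R_n$ converges at every element of $D^{k+1}$, and apply the above to this subsequence. Then $R$ does not depend on $\omega$, which means that $R_n\to R$ weakly. By (F3), $R$ is integral. $\square$

From now on we regard $X$ as a closed subset of $E=\ell^\infty(X)$, by the Kuratowski embedding.

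**Lemma 3.** *Let $(x_n^i)$ be a frame for a bounded sequence $(T_n)$ in $\mathbf I_k(X)$. Suppose that points $z^i\in X$ satisfy, for some non-principal ultrafilter $\omega$,*
$$d(z^i,z^j)\le\lim\nolimits_\omega d(x_n^i,x_n^j)\in[0,\infty]\qquad\text{for all }i,j.\tag{6}$$
*Then, after passing to a subsequence, there are 1-Lipschitz maps $\varphi_n:X\to E$ and $T\in\mathbf I_k(X)$ such that $\varphi_n(x_n^i)\to z^i$ for all $i$, and $\varphi_{n\#}T_n\to T$ weakly in $E$.*

*Proof.* By (6) we can pass to a subsequence for which $d(z^i,z^j)\le d(x_n^i,x_n^j)+1/n$ for all $i,j\le n$. Let $\mathbf 1\in E$ be the constant function $1$. Define $\varphi_n$ by McShane's formula
$$\varphi_n(x)=\min_{j\le n}\big(z^j+d(x,x_n^j)\mathbf 1\big),$$
where the minimum is taken coordinatewise. This map is 1-Lipschitz, and
$$z^i-\tfrac1n\mathbf 1\le\varphi_n(x_n^i)\le z^i\qquad\text{for }i\le n.$$
Apply Lemma 2 to $\varphi_{n\#}T_n$ with the frame $(\varphi_n(x_n^i))$. The limit is supported in the closure of $\{z^i\}$, which lies in $X$. $\square$

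## 5. Proof of Theorem A

Let $(T_n)\subset\mathbf I_{m+1}(X)$ be a minimizing sequence for either problem. It is bounded, so it has a frame $(x_n^i)$. Insert a constant track for each point of a countable dense subset of $\operatorname{spt}S$.

Fix $o\in X$. If $\lim_\omega d(o,x_n^i)<\infty$, the $i$-th track agrees $\omega$-almost everywhere with a bounded sequence, and so defines a point of $X_\omega$. Let $z^i$ be the image of this point under $P$. For every other track put $z^i=o$.

Then (6) holds. For two tracks of the first kind, this is because $P$ is 1-Lipschitz. For two of the second kind the left side is $0$, and for one of each kind the right side is $\infty$.

Take the subsequence, the maps $\varphi_n$ and the current $T\in\mathbf I_{m+1}(X)$ from Lemma 3. Since $P$ fixes $X$, we have $\varphi_n(x)\to x$ on a dense subset of $\operatorname{spt}S$, and hence on all of $\operatorname{spt}S$. View $S$ as a current on $\operatorname{spt}S$. Dominated convergence and the continuity axiom give
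$$\varphi_{n\#}S(f,\pi)=S(f\circ\varphi_n-f,\pi\circ\varphi_n)+S(f,\pi\circ\varphi_n)\longrightarrow S(f,\pi).$$
Thus $\varphi_{n\#}(\partial T_n-S)\to\partial T-S$ weakly. As the $\varphi_n$ are 1-Lipschitz, lower semicontinuity of mass yields
$$\mathbf M(T)\le\liminf_n\mathbf M(T_n),\qquad\mathbf M(\partial T-S)\le\liminf_n\mathbf M(\partial T_n-S).$$
In the first problem, the second inequality gives $\partial T=S$. So in both problems $T$ is a minimizer. $\square$

## 6. Proof of Theorem B

The retraction $P$ is obtained as in [W14].

- If $X$ is 1-complemented in a dual space $Y$, take the weak\* limit along $\omega$ in $Y$ and project it to $X$. This map is 1-Lipschitz because the norm is weak\* lower semicontinuous.
- If $X$ is a Hadamard space, it is a closed convex subset of the Hadamard space $X_\omega$. Take the nearest-point projection [BH, II.2.4 and II.3.10].
- If $X$ is injective, $P$ exists by definition.

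It remains to show that every cycle has some filling. For $m=0$, join the points of the cycle in pairs by geodesics. If $X$ is injective, it suffices to fill the cycle in the dual space $\ell^\infty(X)$ and retract to $X$. So the following case of the Gromov–Wenger isoperimetric inequality [G, W05] completes the proof.

**Proposition 4.** *For each $m\ge1$ there is a constant $\gamma_m$ with the following property. If $X$ is a Hadamard space or a Banach space 1-complemented in a dual space, then every cycle $S\in\mathbf I_m(X)$ has a filling of mass at most $\gamma_m\mathbf M(S)^{(m+1)/m}$.*

*Proof.* We use induction on $m$. The class of spaces is invariant under rescaling the metric. So it suffices to find $\delta_m>0$ such that every cycle with $\mathbf M(S)\le\delta_m$ has a filling of mass at most $\mathbf M(S)$. We can then take $\gamma_m=\delta_m^{-1/m}$.

Let $T$ be a minimizer in Theorem A(2), and consider the cycle $Z=S-\partial T$. Comparing $T$ with $0$ and with $T+W$ gives
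$$\mathbf M(T)+\mathbf M(Z)\le\mathbf M(S),\qquad\mathbf M(Z)\le\mathbf M(Z-\partial W)+\mathbf M(W)\tag{7}$$
for all $W\in\mathbf I_{m+1}(X)$. We must show that $Z=0$ if $\mathbf M(S)$ is small.

Suppose that $Z\ne0$. Let $B_r$ be the closed ball of radius $r$ about a fixed point of $\operatorname{spt}Z$. Put $v(r)=\|Z\|(B_r)>0$ and $\rho=1/(4(m+1))$. By (F2), for almost every $r\in(0,\rho)$ the current $Z_r=Z\llcorner B_r$ is integral and $\mathbf M(\partial Z_r)\le v'(r)$.

Let $Q$ be any filling of $\partial Z_r$ supported in $B_r$, and let $W$ be the cone over $Z_r-Q$. Then
$$\mathbf M(W)\le\tfrac12\big(v(r)+\mathbf M(Q)\big),\qquad \mathbf M(Z-\partial W)\le\mathbf M(Z)-v(r)+\mathbf M(Q).$$
So (7) gives $v(r)\le3\,\mathbf M(Q)$.

If $m=1$, this rules out $Q=0$. Hence $\partial Z_r$ is a non-zero integral $0$-current, and $v'(r)\ge1$.

If $m\ge2$, fill $\partial Z_r$ by the induction hypothesis. Push the filling into $B_r$ by the radial retraction, which is 2-Lipschitz. Taking the result as $Q$ gives
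$$v(r)\le3\cdot2^m\gamma_{m-1}\,v'(r)^{m/(m-1)}.$$

In both cases $(v^{1/m})'\ge c_m$ almost everywhere on $(0,\rho)$, where $c_m>0$ depends only on $m$. Since $v$ is nondecreasing,
$$\mathbf M(S)\ge\mathbf M(Z)\ge v(\rho)\ge(c_m\rho)^m .$$
So any positive $\delta_m<(c_m\rho)^m$ will do. $\square$

## 7. Proof of Theorem C

Take a frame for $(T_n)$ that contains the constant track $0$. After passing to a diagonal subsequence, each track either is bounded and $\mathcal W$-converges to a point $z^i$, or tends to infinity in norm. In the second case put $z^i=0$. By lower semicontinuity of the norm, (6) holds for every $\omega$. Take the subsequence, the maps $\varphi_n$ and the current $T$ from Lemma 3.

Let $f,\pi_1,\dots,\pi_k$ be as in the theorem. Extend them to Lipschitz functions on $E$, keeping $f$ bounded. Since $T_n(f\circ\varphi_n,\pi\circ\varphi_n)\to T(f,\pi)$, we must show that
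$$T_n(f\circ\varphi_n,\pi\circ\varphi_n)-T_n(f,\pi)\to0 .$$

Changing one entry at a time writes this difference as one term $T_n(g_n,\tau^n)$ plus $k$ terms $\pm T_n(f,g_n,\tau^n)$. In each term the $\tau^n$ are equi-Lipschitz and $g_n=\psi\circ\varphi_n-\psi$. Here $\psi=f$ in the first term, and $\psi$ is one of the $\pi_j$ in the others. The $g_n$ are equi-Lipschitz. Since $\psi$ is $\mathcal W$-continuous on $X$, along every bounded track we have
$$g_n(x_n^i)\to\psi(z^i)-\psi(z^i)=0 .$$
In particular $g_n(0)\to0$, so the $g_n$ are uniformly bounded on bounded sets.

The first entry of each term is uniformly bounded. Multiply it by a Lipschitz cutoff that has bounded support and equals $1$ on a large ball. By the hypothesis on $\|T_n\|$, this changes the term by arbitrarily little, uniformly in $n$. After applying (1), we are left with terms
$$T_n(h_n,\sigma^n)\quad\text{and}\quad\partial T_n(h_n,\sigma^n),\qquad h_n=\eta g_n,$$
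where $\eta$ is a fixed Lipschitz function with bounded support and the $\sigma^n$ are equi-Lipschitz. By multilinearity we may take the entries of $\sigma^n$ to be 1-Lipschitz.

Now $h_n(x_n^i)\to0$ along every track, and some $L$ bounds both $\sup|h_n|$ and $\mathrm{Lip}(h_n)$ for all $n$. For the $\varepsilon$-cores $F_n=\{x_n^1,\dots,x_n^l\}$ it follows that
$$(|h_n|-Lu_{F_n})^+\le\max_{F_n}|h_n|\to0 .$$
By (2), the absolute value of each remaining term has upper limit at most $L\varepsilon$. Since $\varepsilon$ is arbitrary, the theorem follows. $\square$
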